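\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,geometry,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{introthm}{Theorem}
\newenvironment{repthm}[1]{\renewcommand\theintrothm{#1}\introthm}{\endintrothm}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\ff}{\mathsf{f}}
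\newcommand{\vv}{\mathsf{v}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Can}{Can}
\DeclareMathOperator{\Ha}{Ha}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\dist}{dist}

\title{Canonical filtrations for $p$-divisible groups\\ with ramified endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract.}
Let $F$ be a finite extension of $\Q_p$ with uniformiser $\pi$, and let $H$ be a $p$-divisible group with an action of $\cO_F$ over a complete rank one valuation ring of mixed characteristic. We construct the canonical filtration of $H[\pi^m]$ whenever the valuations of the partial Hasse invariants of $H$ satisfy an explicit system of linear inequalities. There is no restriction on $p$, on the ramification of $F$ or on the signature. For $m=1$ the resulting region is optimal: there are counterexamples at all rational points of its boundary. The proof rests on a contraction principle for periodic chains of lattices.

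\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Fix a finite extension $F$ of $\Q_p$ of degree $d$ and ramification index $e$, with uniformiser $\pi$ and residue field $\F_q$. We study $p$-divisible groups $H$ with an action of $\cO_F$ over the ring of integers of a complete valued field $K$ containing all conjugates of $F$. The valuation is normalised so that the conjugates of $\pi$ have valuation $1$.

List the embeddings of $F$ in $K$ as a $d$-periodic sequence $(\tau_i)_{i\in\Z}$. They are grouped in blocks of $e$ embeddings that agree on the maximal unramified subfield, and consecutive blocks differ by Frobenius. The indices in the $a$-th block get the weight $w_i=p^{-a}$. The height of $H$ is a multiple $dn$ of $d$, and its \emph{signature} is the sequence of the multiplicities $r_i$ of $\tau_i$ in $\Lie H\otimes K$.

If the special fibre of $H$ is $\mu$-ordinary, then $H$ has a distinguished $p$-divisible subgroup of height $dr$ for every value $r$ of the signature. The problem of the \emph{canonical filtration} is to say, in terms of Hasse invariants, how far from the $\mu$-ordinary locus the $\pi^m$-torsion of these subgroups persists. We solve it for arbitrary $p$, $F$ and signature.

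Let $0<r<n$ be a value of the signature and put $I_r=\{i\in\Z\mid r_i=r\}$. Write $i^+$ for the successor of $i$ in $I_r$. Each $i\in I_r$ carries a partial Hasse invariant, with truncated valuation $h_i\in[0,1]$ (\S\ref{S-hasse}). Each $\cO_F$-stable finite flat subgroup $G$ of $H$ has partial degrees $\deg_iG$ (\S\ref{S-PR}). For $m\ge1$, consider the condition:
\[
 \sum_{t=0}^m w_{i_t}h_{i_t}<w_{i_{m-1}}
 \qquad\text{for all consecutive elements $i_0<\dots<i_m$ of $I_r$.}\tag{$\ast_m$}
\]
It holds, for instance, if $h_i<1/(2q^{m-1})$ for all $i\in I_r$.

\begin{repthm}{\ref{main}}
Suppose that $H$ satisfies $(\ast_m)$ at $r$. Then there is a unique $\cO_F$-stable finite flat subgroup $\Can_{r,m}(H)$ of $H[\pi^m]$ whose geometric points form a free $\cO_F/\pi^m$-module of rank $r$ and such that:
\[
 \deg_i\Can_{r,m}(H)>mr-1+\frac{w_{i^+}}{w_i}h_{i^+}
\]
for one, equivalently for every, $i\in I_r$. These subgroups are compatible with change of $m$. If $H$ also satisfies $(\ast_m)$ at $r'\ge r$, then $\Can_{r,m}(H)\subseteq\Can_{r',m}(H)$.
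\end{repthm}

The filtration is compatible with duality and with polarisations (\S\ref{S-pol}). It varies analytically in families, such as the generic fibres of the splitting models of \cite{PR} (\S\ref{S-fam}).

For $m=1$ the condition reads $w_ih_i+w_{i^+}h_{i^+}<w_i$. If $r$ occurs at a single embedding, this is $h_i<q/(q+1)$. If $F$ is ramified quadratic and the signature is constant, it is $h_1+h_2<1$. The next result shows that no part of the boundary can be added to this region.

\begin{repthm}{\ref{optimal}}
Fix a signature with $n=2$ and $I_1\ne\emptyset$. Let $(h_i)_{i\in I_1}$ be a $d$-periodic family in $[0,1]\cap\Q$ with $w_ih_i+w_{i^+}h_{i^+}\le w_i$ for all $i$, and with equality for at least one $i$. Then, for a suitable $K$, there is a group $H$ over $\cO_K$ with this signature and these invariants, which has no $\cO_F$-stable finite flat subgroup of order $q$.
\end{repthm}

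\bigskip\noindent
The subject begins with Lubin and Katz \cite{K} (1973). They found the canonical subgroup of an elliptic curve whose Hasse invariant has valuation less than $p/(p+1)$. Abbes and Mokrane \cite{AM} (2004) treated abelian varieties. Fargues \cite{F2} (2011) obtained canonical subgroups of all levels for $p$-divisible groups, as steps of his Harder--Narasimhan filtration \cite{F1}. Hattori \cite{Ha} (2013) constructed them by solving a fixed point equation in a Breuil--Kisin module, and our method descends from his. For Hilbert modular varieties at an unramified prime, Goren and Kassaei \cite{GK} (2012) replaced the single bound by linear inequalities between partial Hasse invariants. Their region is $(\ast_1)$ for $e=1$, $n=2$ and all $r_i=1$.

These results concern neighbourhoods of the ordinary locus, which is empty unless the signature is constant. For unramified $F$ and general signature, Hasse invariants were introduced by Goldring and Nicole \cite{GN} (2017). The canonical filtration in that case is due to Hernandez \cite{He} (2019), whose work is the closest to ours. He requires $p$ to be large compared with the signature, and the valuation of the total Hasse invariant to be below a bound of at most $1/(2q^{m-1})$.

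For ramified $F$, partial Hasse invariants were defined by Reduzzi and Xiao \cite{RX} (2017) in the Hilbert case, and by Bijakowski and Hernandez \cite{BH} (2017) in general. When the signature is constant, Bijakowski \cite{B} (2018) related them to the partial degrees of the usual canonical subgroup. Marrama \cite{M} (2022) bounded the degrees of subgroups by the Hodge polygon and deduced the Hodge--Newton filtration over discrete valuation rings. This gives the filtration on the $\mu$-ordinary locus itself. Away from that locus, we know of no earlier explicit existence result when $F$ is ramified and the signature is not constant.

\bigskip\noindent
We now describe the proof. Over the tilt of an algebraically closed extension of $K$, the Dieudonn\'e module of $H$ and the Pappas--Rapoport filtration give a chain of lattices $(N_i)_{i\in\Z}$ in one vector space. The chain is periodic under Frobenius, and its $i$-th step is minuscule of size $w_i$. From this point on, the ramification of $F$ enters only through the weights. Subgroups of $H[\pi]$ become Frobenius-stable subspaces.

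On the $r$-th exterior power, the step of index $i\in I_r$ contracts by $w_i$ towards one line, and the Hasse invariants measure how badly consecutive contractions are aligned. Under $(\ast_1)$ they reinforce each other and produce an attracting fixed point. This is a non-archimedean form of the avalanche principle of Goldstein and Schlag \cite{GS}. Higher levels are then reached through a formula for the change of the Hasse invariants under an isogeny.

The optimality statement is for level one only. For $m\ge2$, the condition $(\ast_m)$ can be weakened for some signatures (Remark~\ref{rmk-const}).

\subsection*{Setup and notation}
\addcontentsline{toc}{subsection}{Setup and notation}

\begin{itemize}
\item $F$, $\pi$, $d$, $e$ and $q$ are as above. We put $f=d/e$, and $\sigma$ is the Frobenius of $W(\F_q)\subseteq\cO_F$.
\item $K$ is an extension of $\Q_p$ containing all conjugates of $F$. It is complete for a valuation $v\colon K^\times\to\R$ with $v(p)=e$, not necessarily discrete. The completion of an algebraic closure of $K$ is $C$.
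\item An \emph{ordering} consists of an embedding $\upsilon_0\colon W(\F_q)\to\cO_K$ and a $d$-periodic sequence $(\tau_i)_{i\in\Z}$ such that $\tau_{ae+1},\dots,\tau_{ae+e}$ are the extensions to $F$ of $\upsilon_a:=\upsilon_0\circ\sigma^a$. One ordering is fixed. We put $w_i=p^{-a}$ for $ae<i\le(a+1)e$. Thus $(w_i)$ is nonincreasing and $w_{i+d}=w_i/q$.
\item A \emph{signature} is a $d$-periodic sequence of integers $0\le r_i\le n$. A \emph{break} is a value $r$ of this sequence with $0<r<n$. The neighbours of $i$ in $I_r$ are $i^-<i<i^+$, and $\lambda_i:=w_{i^-}/w_i$.
\item Over a valuation ring $R$, the \emph{length} of $\bigoplus_l R/\beta_l$ is $\sum_l v(\beta_l)$.
\end{itemize}
Condition $(\ast_m)$ implies $(\ast_{m-1})$, and $(\ast_1)$ says that $h_i<1-h_{i^+}/\lambda_{i^+}$ for all $i\in I_r$. Shifting the indices by $e$ multiplies all weights by the same factor, so the choice of $\upsilon_0$ plays no role.

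\section{Chains of lattices}

In this section $L$ is a perfect field of characteristic $p$. It is complete for a valuation $v\colon L^\times\to\R$ whose image is divisible and contains $1$. Its valuation ring is $R$, and its residue field $k$ is assumed to be infinite. We choose $t_i\in R$ with $v(t_i)=w_i$.

\subsection{Degrees and Hasse numbers}

\begin{dfn}
A \emph{chain} of signature $(r_i)$ consists of an $n$-dimensional $L$-vector space $V$, a bijection $\Phi\colon V\to V$ which is semilinear for $x\mapsto x^q$, and finitely generated $R$-lattices $(N_i)_{i\in\Z}$ in $V$ such that:
\[
 N_i\subseteq N_{i-1},\qquad N_{i-1}/N_i\cong(R/t_i)^{r_i},\qquad \Phi N_{i+d}=N_i.
\]
A basis $b_1,\dots,b_n$ of $N_{i-1}$ is \emph{adapted} if $t_ib_1,\dots,t_ib_{r_i},b_{r_i+1},\dots,b_n$ is a basis of $N_i$.
\end{dfn}

For a subspace $E\subseteq V$, define $\deg_iE$ by letting $w_i\deg_iE$ be the length of $(E\cap N_{i-1})/(E\cap N_i)$. This module has $\dim E$ generators and embeds in $(R/t_i)^{r_i}$, so:
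\begin{equation}\label{hodge}
 0\le\deg_iE\le\min(\dim E,r_i).
\end{equation}

\paragraph{Exterior powers.}
Fix a break $r$ and put $I=I_r$ and $U=\ext^rV$. Define lattices in $U$ by:
\[
 U_i:=c_i\ext^rN_i,\qquad\text{where}\qquad c_0=1,\quad c_i=c_{i-1}t_i^{-\min(r,r_i)}.
\]
Let $(b_l)$ be an adapted basis of $N_{i-1}$ and $(b_l')$ the resulting basis of $N_i$. For a set $J$ of $r$ indices, the corresponding wedge products satisfy:
\begin{equation}\label{wedge}
 c_{i-1}b_J=t_i^{\min(r,r_i)-|J\cap\{1,\dots,r_i\}|}\,c_ib'_J.
\end{equation}
Hence $U_{i-1}\subseteq U_i$, and $U_i$ is the smallest multiple of $\ext^rN_i$ containing $U_{i-1}$.

For $0\ne x\in U$, put $\nu_i(x)=\max\{v(c)\mid x\in cU_i\}$. This is nondecreasing in $i$. If $\dim E=r$ and $x$ spans $\ext^rE$, then:
\begin{equation}\label{defect}
 \nu_i(x)-\nu_{i-1}(x)=w_i\bigl(\min(r,r_i)-\deg_iE\bigr).
\end{equation}

\paragraph{The Hasse numbers.}
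For $i\in I$, put $u_i=c_{i-1}b_1\wedge\dots\wedge b_r$. By \eqref{wedge}:
\begin{equation}\label{rankone}
 \nu_i(u_i)=0\qquad\text{and}\qquad U_{i-1}+t_iU_i=Ru_i+t_iU_i.
\end{equation}
So the lattices $U_\bullet$ determine $u_i$ modulo $t_iU_i$, up to a unit. Since $u_{i^-}\in U_{i-1}$, we can write:
\begin{equation}\label{alpha}
 u_{i^-}\equiv\alpha_iu_i\pmod{t_iU_i},\qquad\alpha_i\in R.
\end{equation}
The \emph{Hasse number} of index $i$ is $h_i:=\min(1,v(\alpha_i)/w_i)$. It is independent of the choices because $t_{i^-}U_{i^-}\subseteq t_iU_i$. We have $\Phi U_{i+d}=\gamma U_i$ for a scalar $\gamma$ independent of $i$, and $\Phi$ multiplies valuations by $q$. Thus $h_{i+d}=h_i$.

\subsection{The attracting subspace}

\begin{prp}\label{attract}
Suppose that the Hasse numbers of a chain satisfy $(\ast_1)$ at $r$. Then there is a $\Phi$-stable subspace $E_r\subseteq V$ of dimension $r$ with the following properties.
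\begin{enumerate}
\item For every $i\in I_r$:
\[
 \sum_{i^-<j\le i}w_j\bigl(\min(r,r_j)-\deg_jE_r\bigr)=w_ih_i.
\]
\item If $E$ is $\Phi$-stable and $\dim E-\deg_iE<1-h_{i^+}/\lambda_{i^+}$ for some $i\in I_r$, then $E\subseteq E_r$.
\item There is a dense open subset $\Omega$ of the Grassmannian of $r$-planes in $N_0\otimes_Rk$ such that, if $E\cap N_0$ reduces to a point of $\Omega$, then $\Phi^sE$ tends to $E_r$ as $s\to\infty$.
\end{enumerate}
\end{prp}

\begin{proof}
For $i\in I$ put $g_i=w_ih_i$ and $\kappa_i=w_i-g_i-g_{i^+}$. The hypothesis is that $\kappa_i>0$. In particular $g_i<w_i$, so $\nu_i(u_{i^-})=g_i$.

Let $\cB_i$ be the set of lines in $U$ spanned by a vector $u_i+y$ with $\nu_i(y)>g_{i^+}$. This is a nonempty closed subset of the projective space of $U$. It does not depend on the choice of $u_i$, as $w_i>g_{i^+}$. Hence $\Phi\cB_{i+d}=\cB_i$. Dividing by $\alpha$, we see that:
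\begin{equation}\label{enter}
 x\equiv\alpha u_i\pmod{t_iU_i}\quad\text{and}\quad v(\alpha)<w_i-g_{i^+}\qquad\Longrightarrow\qquad Lx\in\cB_i.
\end{equation}

We first show that the sets $\cB_i$ are nested. Let $x=u_{i^-}+y$ with $\nu_{i^-}(y)>g_i$. Then $\nu_{i^-}(x)=0$. Also $\nu_i(y)>g_i$, so $\nu_i(x)=g_i$. By \eqref{rankone}, $x\equiv\alpha u_i$ modulo $t_iU_i$ with $v(\alpha)=g_i$, and \eqref{enter} applies. Thus:
\begin{equation}\label{nest}
 \cB_{i^-}\subseteq\cB_i,\qquad\text{and}\qquad \nu_i(x)-\nu_{i^-}(x)=g_i\quad\text{if }Lx\in\cB_{i^-}.
\end{equation}

Next we show that they shrink as $i\to-\infty$. Extend $\nu_i$ to $\ext^2U$ by means of the lattice $\ext^2U_i$, and put:
\[
 \Delta_i(x,y)=\nu_i(x\wedge y)-\nu_i(x)-\nu_i(y).
\]
Then $\exp(-\Delta_i)$ is the usual complete metric on the projective space of $U$ defined by $U_i$. By \eqref{rankone} we have $\ext^2U_{i^-}\subseteq t_i\ext^2U_i$. So for two lines in $\cB_{i^-}$, \eqref{nest} gives $\Delta_i\ge\Delta_{i^-}+w_i-2g_i$. Equivalently:
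\[
 \Delta_i-g_{i^+}\ge(\Delta_{i^-}-g_i)+\kappa_i.
\]
Any two lines in $\cB_j$ satisfy $\Delta_j>g_{j^+}$. By iteration they satisfy $\Delta_i>\kappa_{j^+}$ for all $i>j$ in $I$. Since $\kappa_{j-d}=q\kappa_j$, the diameter of $\cB_j$ tends to $0$ as $j\to-\infty$.

The intersection of the $\cB_j$ is therefore a single line $\ell$, which is $\Phi$-stable. It is the limit of the decomposable lines $Lu_j$, so $\ell=\ext^rE_r$ for a $\Phi$-stable subspace $E_r$. Moreover, if $\ext^rE\in\cB_i$ for some $i$, then $\ext^r\Phi^sE\in\cB_{i-sd}$, and so $\Phi^sE$ tends to $E_r$. Property 1 follows from \eqref{defect} and \eqref{nest}.

For property 2, put $s=\dim E$ and $\delta=s-\deg_iE$. As $\delta<1$, \eqref{hodge} gives $s\le r$. Let $\mathrm{pr}\colon N_{i-1}\to R^r$ be given by the first $r$ coordinates in an adapted basis. Choose bases $y_1,\dots,y_s$ of $E\cap N_{i-1}$ and $z_1,\dots,z_r$ of $R^r$ such that $\mathrm{pr}(y_l)=\beta_lz_l$ with $\beta_l\in R$. By the definition of $\deg_i$ we have $\sum_l\min(w_i,v(\beta_l))=w_i\delta<w_i$, hence $\sum_lv(\beta_l)=w_i\delta$. Choose $y_l\in N_{i-1}$ with $\mathrm{pr}(y_l)=z_l$ for $s<l\le r$. Then:
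\[
 c_{i-1}y_1\wedge\dots\wedge y_r\equiv\alpha u_i\pmod{t_iU_i},\qquad v(\alpha)=w_i\delta<w_i-g_{i^+}.
\]
By \eqref{enter}, the iterates under $\Phi$ of the span of $y_1,\dots,y_r$ tend to $E_r$. They all contain $E$, and this condition is closed.

For property 3, take $i\in I$ with $i^-\le0<i$. The coefficient of $u_i$ in the basis $(c_{i-1}b_J)$ is a linear form $U_0\to R$. Its value at $u_{i^-}\in U_0$ has valuation $g_i$. So it equals $c\chi$, where $v(c)\le g_i$ and $\chi\colon U_0\to R$ is surjective. Let $\Omega$ be the set of $r$-planes whose Pl\"ucker vector is not killed by the reduction of $\chi$. It is open, and it is nonempty because decomposable vectors span $U_0\otimes_Rk$. If $E\cap N_0$ reduces to a point of $\Omega$, then $\ext^rE\in\cB_i$ by \eqref{enter}.
\end{proof}

\begin{cor}\label{flag}
Consider two chains with the same $V$, $\Phi$ and $N_0$. Suppose that the first satisfies $(\ast_1)$ at $r$ and the second at $r'\ge r$. Then the subspace $E_r$ of the first is contained in the subspace $E_{r'}$ of the second.
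\end{cor}

\begin{proof}
The flag variety is irreducible and its $k$-points are dense. So some flag $E\subseteq E'$ of type $(r,r')$ satisfies the hypothesis of property 3 for both chains. Apply $\Phi^s$ and let $s\to\infty$.
\end{proof}

\subsection{Chains on the boundary}

\begin{prp}\label{boundary}
Let $n=2$, let $I=I_1$ be nonempty, and let $(h_i)_{i\in I}$ be a $d$-periodic family in $[0,1]\cap\Q$. Put $g_i=w_ih_i$ and $\kappa_i=w_i-g_i-g_{i^+}$. Suppose that all $\kappa_i\ge0$ and that some $\kappa_{i_0}=0$. Suppose also that some $\beta\in R^\times$ is not a $(q+1)$-th power. Then there is a chain with the given signature and with Hasse numbers $h_i$, which has no $\Phi$-stable line.
\end{prp}

\begin{proof}
Let $V=Lb_1\oplus Lb_2$, with $\Phi b_1=\beta b_2$ and $\Phi b_2=b_1$. A stable line would be spanned by $b_1+zb_2$ with $z^{q+1}=\beta$, so there is none.

For two lattices related by a matrix $(\gamma_{jl})$, the number $v(\det(\gamma_{jl}))-2\min v(\gamma_{jl})$ is the usual distance $\dist$ between their homothety classes. For $z\in L^\times$ and $g\in\Q_{\ge0}$, let $\Lambda(z,g)$ be the class of $R(b_1+zb_2)+R\gamma b_1$, where $v(\gamma)=g$. Direct computation gives $\Phi\Lambda(z,g)=\Lambda(\beta z^{-q},qg)$. It also gives:
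\begin{equation}\label{dist}
 \dist\bigl(\Lambda(z,g),\Lambda(z',g')\bigr)=g+g'+|v(z)-v(z')|
\end{equation}
provided that $z/z'$ is not congruent to $1$ modulo the maximal ideal.

Let $(x_i)_{i\in I}$ be the unique family of rational numbers such that $x_{i+d}=-x_i/q$ for all $i$, and $x_{i^-}-x_i=\kappa_i$ for $i_0<i\le i_0+d$. Then $|x_i-x_{i^-}|=\kappa_i$ for all $i$. The sequence can change direction only at the indices $i\equiv i_0\pmod d$, where $\kappa_i=0$. Hence $|x_{i^+}-x_{i^-}|=\kappa_i+\kappa_{i^+}$ for all $i$.

Choose $z_i\in L$ with $v(z_i)=x_i$ and $z_i=\beta z_{i+d}^{-q}$, such that none of the ratios $z_i/z_{i^-}$ and $z_{i^+}/z_{i^-}$ is congruent to $1$. This is possible for the following reason. By periodicity there are only finitely many conditions. If the $z_i$ of one period are multiplied by units, then each ratio is multiplied by a nonconstant monomial in $p$-power roots of these units. Finally, $k$ is infinite.

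Put $\Lambda_i=\Lambda(z_i,g_{i^+})$. Then $\Phi\Lambda_{i+d}=\Lambda_i$, and \eqref{dist} gives:
\begin{equation}\label{twodist}
 \dist(\Lambda_{i^-},\Lambda_i)=w_i,\qquad \dist(\Lambda_{i^-},\Lambda_{i^+})=w_i+w_{i^+}-2g_{i^+}.
\end{equation}
Put $\Lambda_j=\Lambda_i$ for $i\le j<i^+$. Once $N_0\in\Lambda_0$ is chosen, there is a unique decreasing sequence of lattices $N_j\in\Lambda_j$ with $N_{j-1}/N_j\cong(R/t_j)^{r_j}$. The value group is divisible, so we can rescale $N_0$ to get $\Phi N_d=N_0$. By uniqueness, $\Phi N_{j+d}=N_j$ for all $j$, and we have a chain.

In this chain $U_j=U_{j-1}$ for $j\notin I$, and $U_{i^-}=Ru_i+t_iU_i$ for $i\in I$. Since $\nu_{i^+}(u_i)\le w_{i^+}\le w_i$, the minimum of $\nu_{i^+}$ on $U_{i^-}$ is $\nu_{i^+}(u_i)$. The quotient $U_{i^+}/U_{i^-}$ has length $w_i+w_{i^+}$. So the second equality in \eqref{twodist} says that $\nu_{i^+}(u_i)=g_{i^+}$, as required.
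\end{proof}

\section{\texorpdfstring{$p$}{p}-divisible groups}

From now on, $p$-divisible groups carry an action of $\cO_F$ and their morphisms respect it. A \emph{subgroup} of $H$ over $\cO_K$ means an $\cO_F$-stable finite flat closed subgroup scheme. By schematic closure, subgroups correspond to Galois-stable finite $\cO_F$-modules of torsion points of $H$ over $C$. Intersections and torsion of subgroups are understood through this correspondence. We write $\height G$ for the length of $G(C)$ as an $\cO_F$-module, so that $G$ has order $q^{\height G}$.

\subsection{Partial degrees}\label{S-PR}

Let $\cD$ be the Lie algebra of the universal vector extension of $H$. It is an extension of $\Lie H$ by $\omega_{H^\vee}$. We have $\cD=\bigoplus_{a\in\Z/f}\cD_a$, where $W(\F_q)$ acts on $\cD_a$ through $\upsilon_a$. For $0\le j\le e$, put:
\[
 \cF_{a,j}=\ker\Bigl(\cD_a\longrightarrow\bigoplus_{l=1}^j(\Lie H\otimes K)_{\tau_{ae+l}}\Bigr),
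\]
where the subscript denotes the eigenspace. This is the \emph{Pappas--Rapoport filtration}. It is the only decreasing filtration from $\cD_a$ to $\cD_a\cap\omega_{H^\vee}$ whose graded pieces
\[
 \cL_i:=\cF_{a,j-1}/\cF_{a,j}\qquad(i=ae+j,\ 1\le j\le e)
\]
are torsion free, with $\cO_F$ acting on $\cL_i$ through $\tau_i$. The module $\cL_i$ is free of rank $r_i$ and is functorial in $H$.

\begin{dfn}[cf.\ \cite{B}]
The \emph{partial degrees} and \emph{partial codegrees} of a subgroup $G$ of $H$ are:
\[
 \deg_iG=v\bigl(\det(\cL_i(H)\to\cL_i(H/G))\bigr),\qquad\delta_i(G)=\height G-\deg_iG.
\]
\end{dfn}

They are invariant under base change and under Galois conjugation over $K$. For $G\subseteq G'$ we have $\delta_i(G')=\delta_i(G)+\delta_i(G'/G)$, where $G'/G$ is viewed as a subgroup of $H/G$.

\subsection{The chain of a \texorpdfstring{$p$}{p}-divisible group}\label{S-chain}

In this subsection $K$ is perfectoid, contains $\Cp$ and has divisible value group; for example, $K=C$. Let $L=K^\flat$, $R=\cO_L$ and $A=W(R)$. Let $\varphi$ be the Frobenius of $A$, and let $\xi$ generate the kernel of $\theta\colon A\to\cO_K$. We use the following form of Dieudonn\'e theory, stated without endomorphisms. See \cite[Theorems 14.4.1 and 17.5.2]{SW}, and also \cite{L} and \cite{ALB}.

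\begin{thm}\label{dieudonne}
There is a covariant equivalence $H\mapsto M(H)$, compatible with base change, from $p$-divisible groups over $\cO_K$ to finite free $A$-modules $M$ with a $\varphi$-linear bijection $\Psi\colon M[1/\xi]\to M[1/\varphi(\xi)]$ such that $\Fil M:=\Psi^{-1}(M)$ satisfies $\xi M\subseteq\Fil M\subseteq M$. There are functorial identifications as follows.
\begin{enumerate}
\item The module $M\otimes_AA_{\mathrm{cris}}$ is the value at $A_{\mathrm{cris}}$ of the covariant Dieudonn\'e crystal, with Frobenius $p\Psi$. Moreover $M/\xi M=\cD$ and $M/\Fil M=\Lie H$.
\item If $K=C$, then $T_pH=(M\otimes_AW(L))^{\Psi=1}$.
\item $M(H^\vee)=\Hom_A(M(H),M(\mu_{p^\infty}))$.
\end{enumerate}
\end{thm}

We have $A\otimes_{\Z_p}\cO_F=\prod_{a\in\Z/f}A_a$, where $A_a=A\otimes_{\upsilon_a,W(\F_q)}\cO_F$ is a local ring with $A_a/\pi=R$. For $i=ae+j$ with $1\le j\le e$, choose $\varpi_i\in R$ with $\theta([\varpi_i])=\tau_i(\pi)$, and put $\xi_i=\pi-[\varpi_i]\in A_a$.

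The minimal polynomial of $\pi$, evaluated at $[\varpi_i]$, lies in $\ker\theta$ and is congruent to $\varpi_i^e$ modulo $p$. So it generates $\ker\theta$. Hence $A_a/\xi_i=\cO_K$, with $\cO_F$ acting through $\tau_i$. The product $\xi_{ae+1}\cdots\xi_{ae+e}$ vanishes in $A_a/\xi$. Its reduction modulo $\pi$ has the same valuation $e$ as that of $\xi$, so it equals $\xi$ times a unit.

Now let $H$ have an action of $\cO_F$, and write $M=\bigoplus_aM_a$ accordingly. Each $M_a$ is free over $A_a$. Indeed, $M_a\otimes_AW(k)$ is torsion free over the discrete valuation ring $A_a\otimes_AW(k)$, and a basis lifts by Nakayama's lemma and a comparison of ranks over $A$. The ranks of the $M_a$ agree, because $\Psi$ permutes their localisations cyclically. We call the common rank $n$.

Let $M_{a,j}\subseteq M_a$ be the preimage of $\cF_{a,j}$. Then $M_{a,0}=M_a$, and $\Psi$ maps $M_{a,e}$ bijectively onto $M_{a+1,0}$. The quotient $M_{a,j-1}/M_{a,j}=\cL_i$ is free over $A_a/\xi_i$. By induction on $j$, each $M_{a,j}$ is therefore free over $A_a$, and there is a basis $(b_l)$ of $M_{a,j-1}$ such that:
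\begin{equation}\label{basis}
 \xi_ib_1,\dots,\xi_ib_{r_i},b_{r_i+1},\dots,b_n\quad\text{is a basis of }M_{a,j}.
\end{equation}
Thus $M_{a,j}/\pi$ is a lattice in $V_a:=M_a\otimes_{A_a}L$. The map $\Psi$ induces bijections $V_a\to V_{a+1}$ which are semilinear for $x\mapsto x^p$. The \emph{chain of $H$} is:
\[
 V=V_0,\qquad\Phi=\Psi^f,\qquad N_{ae+j}=\Psi^{-a}(M_{a,j}/\pi)\quad(a\in\Z,\ 0\le j\le e).
\]
It is a chain of signature $(r_i)$ by \eqref{basis}. The data $V$, $\Phi$ and $N_0$ do not depend on the order of the embeddings within the blocks.

\begin{lem}\label{realise}
Every chain over $L$ is isomorphic to the chain of a $p$-divisible group over $\cO_K$.
\end{lem}

\begin{proof}
For $0\le a<f$, take a free $A_a$-module $M_a=M_{a,0}$ whose reduction modulo $\pi$ is the $a$-th Frobenius twist of $N_{ae}$. Define $M_{a,j}$ successively by \eqref{basis}, where $(b_l)$ lifts the twist of an adapted basis of $N_{ae+j-1}$. The identity of $N_{(a+1)e}$ for $a<f-1$, and $\Phi\colon N_d\to N_0$ for $a=f-1$, give semilinear bijections $M_{a,e}/\pi\to M_{a+1,0}/\pi$. Lift them to semilinear bijections $\Psi\colon M_{a,e}\to M_{a+1,0}$. Since $\xi M_a\subseteq M_{a,e}$, Theorem~\ref{dieudonne} gives a $p$-divisible group with an action of $\cO_F$. By uniqueness, the $M_{a,j}$ define its Pappas--Rapoport filtration.
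\end{proof}

\subsection{Hasse invariants}\label{S-hasse}

Here $K=C$; for a general $K$, the invariants below are those of $H\otimes\cO_C$. The construction follows the ideas of \cite{RX}, \cite{GN} and \cite{BH}. We give it in full, and we neither use nor prove a comparison with the crystalline construction of \cite{BH}.

Put $S=\cO_C/\tau_i(\pi)=R/\varpi_i$, a ring which does not depend on $i$. A bar denotes base change to $S$. For $i=ae+j$ with $1\le j\le e$, put:
\[
 \cH_i=\bar\cF_{a,j-1}/\pi\bar\cF_{a,j-1},
\]
where $\pi$ acts as an endomorphism of $H$. Let $\cH_i'=\cH_i$ if $j<e$, and let $\cH_i'$ be the Frobenius twist $\cH_i^{(p)}$ if $j=e$. We define maps:
\[
 \ff_i\colon\cH_i'\longrightarrow\cH_{i+1},\qquad\vv_i\colon\cH_{i+1}\longrightarrow\cH_i'.
\]
For $j<e$, they are induced by $\pi$ and by the inclusion, respectively. For $j=e$, the map $\vv_i$ is induced by the Verschiebung $\bar\cD_{a+1}\to\bar\cF_{a,e}^{(p)}$. The Frobenius kills $\bar\cF_{a,e}^{(p)}$, so it sends $\bar\cF_{a,e-1}^{(p)}$ into the $\pi$-torsion $\pi^{e-1}\bar\cD_{a+1}\cong\cH_{i+1}$ of $\bar\cD_{a+1}$. This defines $\ff_i$.

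\begin{lem}\label{zip}
There are bases $(x_l)_{l\le n}$ of $\cH_i'$ and $(y_l)_{l\le n}$ of $\cH_{i+1}$ such that:
\[
 \ff_ix_l=y_l,\ \ \vv_iy_l=0\quad(l\le r_i),\qquad\qquad\vv_iy_l=x_l,\ \ \ff_ix_l=0\quad(l>r_i).
\]
\end{lem}

\begin{proof}
We have $\xi M_a\subseteq\xi_iM_{a,j-1}$, so $\cH_i=M_{a,j-1}\otimes_{A_a}S$. For $j<e$, the maps $\ff_i$ and $\vv_i$ are the reductions of $\xi_i\colon M_{a,j-1}\to M_{a,j}$ and of the inclusion in the other direction.

For $j=e$, the map $\Psi$ identifies $(M_{a,e}\otimes S)^{(p)}$ with $\cH_{i+1}$. The Verschiebung is induced by $\Psi^{-1}$, so $\vv_i$ is the twist of the inclusion. Since $\varphi(\xi)$ is $p$ times a unit of $A_{\mathrm{cris}}$, the Frobenius is induced, up to a unit, by $x\mapsto\Psi(\xi x)$. For $x\in M_{a,e-1}$, this equals $\varphi(\xi_{ae+1}\cdots\xi_{i-1})\Psi(\xi_ix)$ up to a unit. Each $\varphi(\xi_l)$ acts on $\bar\cD_{a+1}$ as $\pi$. So $\ff_i$ is, up to a unit of $S$, the twist of multiplication by $\xi_i$.

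In both cases the required bases come from \eqref{basis}, after rescaling by a unit if necessary.
\end{proof}

Fix a break $r$. Define $\psi_i\colon\ext^r\cH_i'\to\ext^r\cH_{i+1}$ by sending $x_J$ to $y_J$ if $J$ contains or is contained in $\{1,\dots,r_i\}$, and to $0$ otherwise. This does not depend on the bases. Indeed, $\psi_i=\ext^r\ff_i$ if $r\le r_i$. If $r>r_i$, then $\psi_i$ is characterised by:
\[
 \psi_i\bigl(z\wedge(\ext^{r-r_i}\vv_i)(z')\bigr)=(\ext^{r_i}\ff_i)(z)\wedge z'.
\]
The map $\ff_i$ factors through $\bar\cL_i$, or through $\bar\cL_i^{(p)}$ if $e$ divides $i$. For $i\in I_r$, compose the resulting map on determinants at the index $i^-$, the maps $\psi_j$ for $i^-<j<i$, and the projection $\ext^r\cH_i\to\det\bar\cL_i$. A Frobenius twist is inserted at every multiple of $e$ in $[i^-,i)$. We obtain the \emph{partial Hasse invariant}:
\[
 \Ha_i\colon(\det\bar\cL_{i^-})^{\otimes\lambda_i}\longrightarrow\det\bar\cL_i.
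\]
It depends only on the reductions to $S$ of $H$ and of its Pappas--Rapoport filtration. Its valuation, truncated at $1$, is denoted by $h_i(H)$.

\begin{lem}\label{hasse}
The numbers $h_i(H)$ are the Hasse numbers of the chain of $H$.
\end{lem}

\begin{proof}
Fix $i\in I_r$ and identify $R/t_i$ with $S$ by $x\mapsto x^{1/w_i}$. By the proof of Lemma~\ref{zip}, the twist of $\cH_j$ which occurs in the definition of $\Ha_i$ is $N_{j-1}/t_iN_{j-1}$. By \eqref{wedge}, the twist of $\psi_j$ is, up to a unit, the reduction modulo $t_i$ of the inclusion $U_{j-1}\subseteq U_j$. The first map in the definition sends a generator to $u_{i^-}$, and the last one takes the coefficient of $u_i$. So $\Ha_i$ is a unit times the image in $S$ of the element $\alpha_i$ of \eqref{alpha}.
\end{proof}

\subsection{Isogenies}

Keep $K=C$. By Theorem~\ref{dieudonne} and Lang's theorem, $V=(T_pH/\pi)\otimes_{\F_q}L$, with $\Phi$ acting on the second factor. Hence $G\mapsto E_G:=G(C)\otimes_{\F_q}L$ is a bijection from subgroups of $H[\pi]$ to $\Phi$-stable subspaces of $V$.

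Fix a subgroup $G\subseteq H[\pi]$ and put $H'=H/G$. A prime on $M$, $V$, $U$, $u$, $\alpha$, $\cL$ or $h$ will refer to $H'$. The subspace $E_G$ is the image of $V'\to V$ under the isogeny $H'\to H$ induced by $\pi$. It is also the kernel of $V\to V'$.

\begin{lem}\label{degree}
We have $\deg_iG=\deg_iE_G$ for all $i$. In particular, $\delta_i(G)\ge\max(0,\height G-r_i)$.
\end{lem}

\begin{proof}
By functoriality, $M_{a,j}\subseteq M'_{a,j}\subseteq\pi^{-1}M_{a,j}$. Multiplication by $\pi$ embeds $Q_j:=M'_{a,j}/M_{a,j}$ in $M_{a,j}/\pi$. The cokernel $M_{a,j}/\pi M'_{a,j}$ embeds in $M'_{a,j}/\pi$, so it is torsion free over $R$. Hence $Q_j$ is a direct summand of $M_{a,j}/\pi$, and $\Psi^{-a}$ identifies it with $E_G\cap N_{ae+j}$. For $i=ae+j$, the snake lemma gives $Q_{j-1}/Q_j\cong\cL_i'/\cL_i$. Comparing lengths proves the equality. The inequality is then \eqref{hodge}.
\end{proof}

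Summed over a period, this inequality gives the bound by the Hodge polygon of \cite[\S2.4]{M}, in the case of subgroups of $H[\pi]$.

\begin{prp}\label{isogeny}
For every break $r$ and every $i\in I_r$:
\[
 \min\bigl(1,\,h_i'+\delta_i(G)\bigr)=\min\bigl(1,\,h_i+\lambda_i\delta_{i^-}(G)\bigr).
\]
In particular, $h_i'\le h_i+\lambda_i\delta_{i^-}(G)$.
\end{prp}

\begin{proof}
Put $s=\height G$. By the previous proof, a basis of $M'_{a,j}$ is obtained by dividing $s$ vectors of a suitable basis of $M_{a,j}$ by $\pi$. So multiplication by $\pi^s$ maps $\ext^rM'_{a,j}$ into $\ext^rM_{a,j}$. These maps commute with $\Psi$ and with the inclusions. Reducing them modulo $\pi$, we get one linear map $\rho\colon U'\to U$ with $\rho(U'_j)\subseteq U_j$ for all $j\in\Z$.

For $i\in I_r$, the induced map $\det\cL_i'\to\det\cL_i$ is $\tau_i(\pi)^s$ times the inverse of $\det(\cL_i\to\cL_i')$. It has valuation $\delta_i(G)$. The reduction of the projection to $\det\cL_i$ is the coefficient of $u_i$ modulo $t_i$. Therefore:
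\[
 \rho(u_i')\equiv\beta_iu_i\pmod{t_iU_i},\qquad\text{for some $\beta_i$ with }v(\beta_i)=w_i\delta_i(G).
\]
Now apply $\rho$ to the congruence \eqref{alpha} for $H'$, and use that $t_{i^-}U_{i^-}\subseteq t_iU_i$. This gives $\beta_{i^-}\alpha_i\equiv\alpha_i'\beta_i\pmod{t_i}$. Taking truncated valuations and using Lemma~\ref{hasse}, we obtain the formula.
\end{proof}

\section{The canonical filtration}

We say that $H$ \emph{satisfies $(\ast_m)$ at $r$} if the numbers $h_i=h_i(H)$, $i\in I_r$, do.

\subsection{Level one}

\begin{prp}\label{one}
Suppose that $H$ satisfies $(\ast_1)$ at $r$. Then $H[\pi]$ has a unique subgroup $\Can_r(H)$ of order $q^r$ with the following properties, for every $i\in I_r$.
\begin{enumerate}
\item $\sum_{i^-<j\le i}w_j(\min(r,r_j)-\deg_j\Can_r(H))=w_ih_i$.
\item Every subgroup $G\subseteq\Can_r(H)$ has $\delta_i(G)\le h_i$.
\item Every subgroup $G\subseteq H[\pi]$ with $\delta_i(G)<1-h_{i^+}/\lambda_{i^+}$ is contained in $\Can_r(H)$.
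\end{enumerate}
If $H$ satisfies $(\ast_1)$ at $r'\ge r$, possibly for another ordering, then $\Can_r(H)\subseteq\Can_{r'}(H)$.
\end{prp}

\begin{proof}
Over $\cO_C$, take the subgroup corresponding to $E_r$. Properties 1 and 3 are Proposition~\ref{attract}, translated by Lemmas \ref{hasse} and~\ref{degree}. All terms in the sum of property 1 are nonnegative, and the last one is $w_i\delta_i(\Can_r(H))$. Property 2 follows, since $\delta_i$ is additive and is nonnegative on subgroups killed by $\pi$.

By $(\ast_1)$, properties 2 and 3 characterise $\Can_r(H)$ as the only subgroup of $H[\pi]$ of order $q^r$ with $\delta_i\le h_i$. So it is Galois-stable and descends to $\cO_K$. The last assertion is Corollary~\ref{flag}.
\end{proof}

\begin{lem}\label{quotient}
Suppose that $H$ satisfies $(\ast_m)$ at $r$. Let $G\subseteq\Can_r(H)$ be a subgroup and put $h_i'=h_i(H/G)$.
\begin{enumerate}
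\item If $m\ge2$, then $H/G$ satisfies $(\ast_{m-1})$ at $r$, and for $i\in I_r$:
\begin{equation}\label{transport}
 h_i'+\delta_i(G)=h_i+\lambda_i\delta_{i^-}(G)<1.
\end{equation}
\item If $H/G$ satisfies $(\ast_1)$ at $r$, then $\Can_r(H)/G\subseteq\Can_r(H/G)$.
\end{enumerate}
\end{lem}

\begin{proof}
Condition $(\ast_2)$ for $i^-<i<i^+$ gives $h_i+\lambda_ih_{i^-}<1$. Since $\delta_{i^-}(G)\le h_{i^-}$, Proposition~\ref{isogeny} yields \eqref{transport}. For consecutive $i_0<\dots<i_s$ in $I_r$, multiply \eqref{transport} by the weights and add. The sum telescopes:
\begin{equation}\label{telescope}
 w_{i_s}\delta_{i_s}(G)+\sum_{t=1}^sw_{i_t}h'_{i_t}=w_{i_0}\delta_{i_0}(G)+\sum_{t=1}^sw_{i_t}h_{i_t}\le\sum_{t=0}^sw_{i_t}h_{i_t}.
\end{equation}
Taking $s=m$ proves $(\ast_{m-1})$ for $H/G$.

For the second assertion, the inequality in Proposition~\ref{isogeny} gives:
\[
 \delta_i(\Can_r(H)/G)+\frac{h'_{i^+}}{\lambda_{i^+}}\le\bigl(h_i-\delta_i(G)\bigr)+\Bigl(\frac{h_{i^+}}{\lambda_{i^+}}+\delta_i(G)\Bigr)<1.
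\]
So property 3 of Proposition~\ref{one} applies to $H/G$.
\end{proof}

\subsection{Higher level}

\begin{thm}\label{main}
Let $H$ be a $p$-divisible group over $\cO_K$ with an action of $\cO_F$, satisfying $(\ast_m)$ at $r$. Then $H[\pi^m]$ has a unique subgroup $G=\Can_{r,m}(H)$ such that $G(C)$ is free of rank $r$ over $\cO_F/\pi^m$ and:
\begin{equation}\label{char}
 \delta_i(G)<1-h_{i^+}/\lambda_{i^+}
\end{equation}
for some $i\in I_r$. It has the following properties.
\begin{enumerate}
\item For consecutive $i_1<\dots<i_m$ in $I_r$, we have $w_{i_m}\delta_{i_m}(G)\le\sum_{t=1}^mw_{i_t}h_{i_t}$. In particular, \eqref{char} holds for every $i\in I_r$.
\item For $0<t<m$, the $\pi^t$-torsion of $G$ is $\Can_{r,t}(H)$. The quotient $H_t$ of $H$ by this subgroup satisfies $(\ast_{m-t})$ at $r$, and the image of $G$ in it is $\Can_{r,m-t}(H_t)$.
\item If $H$ satisfies $(\ast_m)$ at $r'\ge r$, possibly for another ordering, then $\Can_{r,m}(H)\subseteq\Can_{r',m}(H)$. In particular, $\Can_{r,m}(H)$ is the same for all orderings for which it is defined.
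\end{enumerate}
\end{thm}

\begin{proof}
We use induction on $m$. The case $m=1$ is Proposition~\ref{one}. Let $m\ge2$, and put $G_1=\Can_r(H)$ and $H'=H/G_1$. By Lemma~\ref{quotient}, $H'$ satisfies $(\ast_{m-1})$ at $r$. Let $G$ be the preimage in $H$ of $\Can_{r,m-1}(H')$. It is killed by $\pi^m$, and $\height G=mr$.

The quotient $G[\pi]/G_1$ lies in $\Can_{r,m-1}(H')[\pi]=\Can_r(H')$. So for $i\in I_r$, \eqref{transport} gives:
\[
 \delta_i(G[\pi])\le\delta_i(G_1)+h_i'<1.
\]
By Lemma~\ref{degree}, this forces $\height G[\pi]\le r$. Hence $G[\pi]=G_1$, and $G(C)$ is free of rank $r$ over $\cO_F/\pi^m$.

By additivity and property 1 for $H'$, we have:
\[
 w_{i_m}\delta_{i_m}(G)\le w_{i_m}\delta_{i_m}(G_1)+\sum_{t=2}^mw_{i_t}h'_{i_t}.
\]
By \eqref{telescope}, the right-hand side is at most $\sum_{t=1}^mw_{i_t}h_{i_t}$. This proves the bound in property 1. Combined with $(\ast_m)$ for $i_1<\dots<i_m<i_m^+$, it gives \eqref{char} at $i_m$.

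For uniqueness, let $\tilde G$ be free of rank $r$ over $\cO_F/\pi^m$ and satisfy \eqref{char} at $i$. By additivity and Lemma~\ref{degree}, $\delta_i(\tilde G[\pi])\le\delta_i(\tilde G)$. So $\tilde G[\pi]=G_1$ by Proposition~\ref{one}. Proposition~\ref{isogeny} now gives:
\[
 \delta_i(\tilde G/G_1)+h'_{i^+}/\lambda_{i^+}\le\delta_i(\tilde G)+h_{i^+}/\lambda_{i^+}<1.
\]
By induction, $\tilde G/G_1=\Can_{r,m-1}(H')$, that is, $\tilde G=G$. Property 2 follows from the recursive construction and from freeness.

\bigskip\noindent
It remains to prove property 3. We know that $G_1\subseteq\Can_{r'}(H)$. By Lemma~\ref{quotient}, applied at $r'$, the group $H'$ satisfies $(\ast_{m-1})$ at $r'$. Put $P_t=\Can_{r',t}(H)$ for $1\le t\le m$. For $1\le t\le m-1$, let $Q_t$ be the preimage in $H$ of $\Can_{r',t}(H')$. Put also $P_0=0$ and $Q_0=G_1$. By property 3 for $H'$, we have $G\subseteq Q_{m-1}$. So it suffices to show that:
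\[
 P_t\subseteq Q_t\subseteq P_{t+1}\qquad\text{for }0\le t\le m-1.
\]
This holds for $t=0$. Let $t\ge1$ and assume it for $t-1$. The groups $H/P_{t-1}$, $H/Q_{t-1}$ and $H/P_t$ satisfy $(\ast_1)$ at $r'$. Their subgroups $\Can_{r'}$ are $P_t/P_{t-1}$, $Q_t/Q_{t-1}$ and $P_{t+1}/P_t$. The second part of Lemma~\ref{quotient}, applied to $H/P_{t-1}$ and its subgroup $Q_{t-1}/P_{t-1}$, gives $P_t\subseteq Q_t$. Applied next to $H/Q_{t-1}$ and its subgroup $P_t/Q_{t-1}$, it gives $Q_t\subseteq P_{t+1}$.
\end{proof}

\begin{rmk}
The $h_i$ vanish for all $i\in I_r$ exactly when the Newton polygon of the special fibre meets the Hodge polygon $x\mapsto\frac1d\sum_{j=1}^d\min(x,r_j)$ at $x=r$, in the normalisation of \cite{M}. To see this, specialise along $A\to W(k)$, which sends every $\xi_j$ to $\pi$. By \eqref{basis}, the $r$-th exterior power of $(p\Psi)^f$ on $M_0\otimes W(k)$ is divisible by $\pi^c$, where $c=\sum_{j=1}^d\max(0,r-r_j)$. Up to a unit, the quotient reduces to the composite of the $\psi_j$ over a period. It has a slope zero if and only if this composite is not nilpotent, that is, if and only if all $\Ha_i$ are invertible. In particular, $H$ is $\mu$-ordinary exactly when the $h_i$ vanish at all breaks.
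\end{rmk}

\begin{rmk}\label{rmk-const}
Suppose that all $r_j$ lie in $\{0,r,n\}$. In property 1 of Proposition~\ref{one}, the terms with $j\notin I_r$ then vanish, so $\delta_i(\Can_r(H))=h_i$. By Proposition~\ref{isogeny}, $h_i(H/\Can_r(H))=\lambda_ih_{i^-}$ as soon as $h_i+\lambda_ih_{i^-}<1$. Hence the recursive construction and the proof of freeness work under the weaker condition $w_{i_0}h_{i_0}+w_{i_1}h_{i_1}<w_{i_{m-1}}$.
\end{rmk}

\subsection{Duality and polarisations}\label{S-pol}

For a subgroup $G\subseteq H[\pi^m]$, its annihilator $G^\perp\subseteq H^\vee[\pi^m]$ is the kernel of the dual of the isogeny $H/G\to H$ induced by $\pi^m$.

\begin{prp}\label{dual}
The group $H^\vee$ has signature $(n-r_i)$, and $h_i(H^\vee)=h_i(H)$. If $H$ satisfies $(\ast_m)$ at $r$, then:
\[
 \Can_{n-r,m}(H^\vee)=\Can_{r,m}(H)^\perp.
\]
\end{prp}

\begin{proof}
We may take $K=C$. Using Theorem~\ref{dieudonne} and a generator of the different of $F$, identify $M(H^\vee)_a$ with the $A_a$-linear dual $M_a^*$. Then $\Psi$ becomes the contragredient map up to a scalar, and $M(H^\vee)_{a,e}=\xi M_{a,e}^*$. By \eqref{basis} and the uniqueness of the Pappas--Rapoport filtration:
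\[
 M(H^\vee)_{a,j}=\xi_{ae+1}\cdots\xi_{ae+j}M_{a,j}^*.
\]
This gives the signature. It also shows that the lattices of the chain of $H^\vee$ are homothetic to the duals $N_i^*\subseteq V^*$.

Identify $\ext^{n-r}V^*$ with $\ext^rV$ by means of a volume form. The lattices $U_i$ for $(H^\vee,n-r)$ become homothetic to those for $(H,r)$. In both families, each lattice is the smallest of its class containing the previous one. So the two families differ by a single scalar. By \eqref{rankone}, they have the same Hasse numbers and the same sets $\cB_i$. Thus the attracting subspace for $H^\vee$ is the annihilator of $E_r$, which proves the case $m=1$.

In general, put $H_t=H/\Can_{r,t}(H)$ and $H_0=H$. The isogeny $H_m\to H$ induced by $\pi^m$ is the composite of the isogenies $H_{t+1}\to H_t$ induced by $\pi$. By the case $m=1$, the dual of $H_{t+1}\to H_t$ has kernel $\Can_{n-r}(H_t^\vee)$. Property 2 of Theorem~\ref{main} concludes the proof.
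\end{proof}

\begin{cor}
Let $\eta\colon H\to H^\vee$ be an isomorphism which is $\cO_F$-linear up to an automorphism of $F$, for example a principal polarisation. Suppose that $H$ satisfies $(\ast_m)$ at $r$, with $2r\le n$. Then $H$ satisfies $(\ast_m)$ at $n-r$ for some ordering, and:
\[
 \Can_{r,m}(H)\subseteq\Can_{n-r,m}(H)=\eta^{-1}\bigl(\Can_{r,m}(H)^\perp\bigr).
\]
\end{cor}

\begin{proof}
Twisting the action by an automorphism of $F$ amounts to changing the ordering. Apply Proposition~\ref{dual} and property 3 of Theorem~\ref{main}.
\end{proof}

\subsection{Families}\label{S-fam}

Let $\fX$ be a flat $p$-adic formal scheme, topologically of finite type over $\cO_K$, with Berkovich generic fibre $X$. Let $H$ be a $p$-divisible group over $\fX$ with an action of $\cO_F$. Suppose given filtrations $\cF_{a,\bullet}$ as in \S\ref{S-PR}, whose graded pieces $\cL_i$ are locally free of rank $r_i$, with $\cO_F$ acting through $\tau_i$. The splitting models of \cite{PR} carry such data.

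\begin{cor}
Locally on $\fX$, each function $x\mapsto h_i(H_x)$ has the form $\min(1,v(g(x)))$ for a section $g$ of $\cO_\fX$. The locus $X_{r,m}\subseteq X$ where $(\ast_m)$ holds at $r$ is therefore open. Over $X_{r,m}$, the groups $\Can_{r,m}(H_x)$ are the fibres of a finite \'etale subgroup of $H[\pi^m]$.
\end{cor}

\begin{proof}
The module $\cD$ is locally free over $\cO_\fX\otimes\cO_F$, by \cite[3.23(c)]{RZ}. So the modules $\cH_j$ and the maps $\ff_j$, $\vv_j$ are defined over the reduction of $\fX$ modulo $\tau_i(\pi)$, and they commute with base change.

Every closed point of $\fX$ is the specialisation of a point of $X$. Hence the fibres of $\ff_j$ and $\vv_j$ there have the form given in Lemma~\ref{zip}. By Nakayama's lemma, near this point we can choose sections $x_l$ for $l\le r_j$ and $y_l$ for $l>r_j$ with the following property: completed by $y_l=\ff_jx_l$ for $l\le r_j$ and $x_l=\vv_jy_l$ for $l>r_j$, the two families generate $\cH_j'$ and $\cH_{j+1}$. At every point of $X$ over this neighbourhood, they give bases as in Lemma~\ref{zip}. Express the family $(y_l)$ of index $j-1$, twisted if $e$ divides $j$, in terms of the family $(x_l)$ of index $j$. Then $\Ha_i$ is given at all these points by one polynomial in the coefficients. This proves the first two assertions.

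Let $Y\to X$ be the finite \'etale cover parametrising the submodules of $H[\pi^m]$ which are free of rank $r$ over $\cO_F/\pi^m$. The universal subgroup and the Pappas--Rapoport filtration of the quotient are given by sections of Grassmannians. So they extend over a suitable formal model of $Y$ (see \cite{BL}). On that model $\deg_i$ is the valuation of a determinant, hence $\delta_i$ is continuous on $Y$.

Over $X_{r,m}$, the canonical subgroups form the locus defined by the strict inequality \eqref{char}. The same locus is defined by the weak inequality in property 1 of Theorem~\ref{main}. So it is open and closed. It has exactly one point in each geometric fibre, and is therefore the image of a section.
\end{proof}

\subsection{Optimality}

\begin{thm}\label{optimal}
Let $K$ be the completion of $\Cp(Z^{1/p^\infty})$ for the Gauss valuation. Fix a signature with $n=2$ and $I_1\ne\emptyset$. Let $(h_i)_{i\in I_1}$ be a $d$-periodic family in $[0,1]\cap\Q$ such that $w_ih_i+w_{i^+}h_{i^+}\le w_i$ for all $i$, with equality for at least one $i$. Then there is a $p$-divisible group $H$ over $\cO_K$ with an action of $\cO_F$ of this signature, with $h_i(H)=h_i$ for all $i\in I_1$, and with no subgroup of order $q$.
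\end{thm}

\begin{proof}
The field $K$ satisfies the assumptions of \S\ref{S-chain}. The residue field of $L=K^\flat$ is $\bar\F_p(Z^{1/p^\infty})$, in which $Z$ is not a $(q+1)$-th power. So Proposition~\ref{boundary} gives a chain over $L$ with Hasse numbers $h_i$ and with no $\Phi$-stable line. By Lemma~\ref{realise}, it is the chain of a group $H$ over $\cO_K$. Hasse numbers are unchanged by extension of scalars, so $h_i(H)=h_i$ by Lemma~\ref{hasse}.

Suppose that $G$ is a subgroup of $H$ of order $q$. The isogeny $H/G\to H$ induced by $\pi$ is defined over $\cO_K$, so it induces an $L$-linear map $V'\to V$ commuting with $\Phi$. Over $C^\flat$, the image of this map is the line $E_G$. Its image over $L$ is then a $\Phi$-stable line, a contradiction.
\end{proof}

\end{document}
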